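\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\numberwithin{equation}{section}

\begin{document}

\title{Limits of Koornwinder Polynomials at the Principal Specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cuenca and Gorin found all large rank limits of symplectic and orthogonal characters normalized by the quantum dimension. We solve the same problem for the six-parameter Koornwinder polynomials, for all complex $q,t$ with $0<|q|,|t|<1$ and all complex $a,b,c,d$ at which the normalization is nondegenerate. We also obtain the optimal rate of convergence, and the boundary of the associated branching graph whenever its links are stochastic. The limit theorem uses neither determinants nor positivity.
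\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}

Vershik and Kerov \cite{VK} obtained the extreme characters of $U(\infty)$ as limits of normalized characters of $U(N)$. One can look for such limits in any family of symmetric orthogonal polynomials whose number of variables grows. Okounkov and Olshanski found them for the Jack polynomials \cite{OO1} and for the Jacobi polynomials of type $BC$ \cite{OO2}, normalized at $(1,\dots,1)$.

Gorin \cite{G} normalized Schur polynomials at a geometric progression instead, and found that the limits are then indexed by monotone integer sequences. Cuenca \cite{C} treated Macdonald polynomials with $t$ a positive integer power of $q$, and Olshanski \cite{Ol2} solved the corresponding boundary problem for all $q,t\in(0,1)$. Outside type $A$, Cuenca and Gorin \cite{CG} classified the limits for the characters of $SO(2N+1)$, $Sp(N)$ and $SO(2N)$, and Sato \cite{Sat} interpreted their theorem in terms of quantum groups.

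As far as we know, these three are the only families of type $BC$ for which the $q$-deformed problem has been solved. They are special cases of the Koornwinder polynomials \cite{K}, which also include the Macdonald polynomials of types $B$, $C$, $BC$ and the spherical functions of quantum Grassmannians \cite{NDS}. We treat the whole Koornwinder family.

\subsection{Normalized Koornwinder polynomials: main results}

Fix complex numbers $q,t$ with $0<|q|,|t|<1$. Let $K_\la(x_1,\dots,x_N;\ba)$ be the monic Koornwinder polynomial with parameters $q,t$ and $\ba=(a,b,c,d)\in\C^4$. \emph{We list the parts of a partition in increasing order}, $0\le\la_1\le\dots\le\la_N$. Call $\ba$ \emph{admissible} if
\begin{equation}\label{eq:adm}
a\neq0\quad\text{and}\quad ab,\ ac,\ ad,\ abcd\ \notin\ \ZZ:=\{q^{-m}t^{-n}: m,n=0,1,2,\dots\}.
\end{equation}
This says exactly that no factor in the product formula \eqref{eq:eval} for $K_\la(a,at,\dots,at^{N-1};\ba)$ ever vanishes. For $k\le N$ put
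\begin{equation}\label{eq:Phi}
\Phi^\la_k(x_1,\dots,x_k):=\frac{K_\la(x_1,\dots,x_k,at^k,\dots,at^{N-1};\ba)}{K_\la(a,at,\dots,at^{N-1};\ba)} .
\end{equation}

Our main result (Theorem \ref{thm:main}) holds for every admissible $\ba$. It says that the functions $\Phi_k^{\la(N)}$ converge for all $k$ if and only if the limits
\[
y_j=\lim_{N\to\infty}\la(N)_j,\qquad j=1,2,\dots,
\]
exist and are finite. The limit functions $\Phi^y_k$ are given by a convergent series, and they determine $y$. Once the first $m$ parts have reached their limits, the error is $O(|t|^m)$, and this order is optimal.

The $B$-$C$-$D$ theorem of Cuenca and Gorin \cite[Theorem 3.13]{CG} concerns $t=q\in(0,1)$ and the quadruples
\begin{equation}\label{eq:BCD}
(q^{1/2},-q^{1/2},q,-1),\qquad (q,-q,q^{1/2},-q^{1/2}),\qquad (1,-1,q^{1/2},-q^{1/2}).
\end{equation}
In these cases our theorem adds the rate of convergence. It also weakens the hypothesis of the converse, from convergence on all compact subsets of $(\C^*)^k$ to convergence on one torus.

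\subsection{Further results and outlook}

The limit functions are linearly independent in a strong sense (Theorem \ref{thm:indep}). In Section \ref{sec:graph} we deduce that the sequences $y$ parametrize the Martin boundary of the branching graph defined by \eqref{eq:Phi}, for all admissible parameters. They also parametrize the minimal boundary whenever that notion makes sense, that is, whenever the links of the graph are nonnegative.

We check nonnegativity for $t=q$ in a four-parameter family containing \eqref{eq:BCD}, but we do not determine when it holds for $t\ne q$. Nor do we address the symmetric type $A$ theorem of \cite{CG}, or the question raised there about multiplicative formulas for the limits.

\subsection{Methodology}

The proofs in \cite{CG} use determinantal identities, which require $t=q$, and the positivity of branching coefficients, which fails for complex parameters. The general branching formula of van Diejen and Emsiz \cite{DE} is a multiple sum, and we do not use it.

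Our input consists of two identities of Rains \cite{R} whose coefficients are products. One multiplies a parameter by $t$, and the other removes a variable that equals a parameter. We show that they define elements of a Banach algebra of triangular arrays, with norms independent of $N$. Infinite products and inverses in this algebra then change the parameters arbitrarily and remove arbitrary variables. For the converse, a maximum principle argument replaces probabilistic concentration. The limits are told apart by their moments, which we extract by Macdonald's label--variable duality, as is done in type $A$ in \cite{Ol2}.

\subsection{Terminology and conventions}

We write $(z;q)_n=\prod_{i=0}^{n-1}(1-zq^i)$. Several arguments in one symbol denote a product.

\begin{itemize}
\item For $0\le N\le\infty$, $\Y_N$ is the set of integer sequences $0\le\la_1\le\la_2\le\cdots$ of length $N$. We put $\la_0=0$, $\la^{\le m}=(\la_1,\dots,\la_m)$ and $\la^{>m}=(\la_{m+1},\la_{m+2},\dots)$. For finite $N$, $|\la|=\sum\la_j$.
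\item For $\la,\mu\in\Y_N$, let $S=S(\la,\mu)=\{j:\mu_j\ne\la_j\}$. We write $\mu\subset\la$ if $S$ is finite and $\mu_j\le\la_j$ for all $j$, and then $|\la/\mu|=\sum(\la_j-\mu_j)$. We write $\mu\prec\la$ if moreover $\mu_j\ge\la_{j-1}$ for all $j$.
\item $\tau=(1,t,t^2,\dots)$, cut to the length required. Also $w^\la=\prod w_j^{\la_j}$ and $q^\la\tau=(q^{\la_j}t^{j-1})_j$.
\item $p=abcd$. A quadruple $\ba$ is \emph{regular} if $p\notin\ZZ$.
\item Constants may depend on $q,t,\ba,k$ and on the compact sets in question, but never on $N$ or on the partitions.
\end{itemize}

\section{Macdonald and Koornwinder polynomials}

\subsection{Type $A$ polynomials}

Let $P_\la$ be the Macdonald polynomial with parameters $q,t$. Put $\phi(z)=(tz;q)_\infty/(qz;q)_\infty$ and $g_r(n)=(t^{r+1};q)_n/(t^r;q)_n$. For $\mu\prec\la$ let
\[
\psi_{\la/\mu}=\prod_{j\in S}\prod_{i=1}^j
\frac{\phi(q^{\mu_j-\mu_i}t^{j-i})\,\phi(q^{\la_j-\la_{i-1}}t^{j-i})}
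{\phi(q^{\la_j-\mu_i}t^{j-i})\,\phi(q^{\mu_j-\la_{i-1}}t^{j-i})},
\qquad
\Delta(\la)=\prod_{1\le i<j\le N}g_{j-i}(\la_j-\la_i).
\]

\begin{prop}[branching, evaluation, duality; {\cite[VI.6--7]{M}}]
For $\la\in\Y_N$ and $\kappa\in\Y_k$, $k\le N$,
\begin{gather}
P_\la(x_1,\dots,x_N)=\sum_{\mu\prec\la,\ \mu_1=0}\psi_{\la/\mu}\,x_1^{|\la/\mu|}P_{\mu^{>1}}(x_2,\dots,x_N),\label{eq:Abranch}\\
P_\la(q^{\kappa_k},q^{\kappa_{k-1}}t^{-1},\dots,q^{\kappa_1}t^{1-k},t^{-k},\dots,t^{1-N})
=\tau^{-\la}\Delta(\la)\,\frac{P_\kappa(q^\la\tau)}{P_\kappa(\tau)},\label{eq:Adual}
\end{gather}
where $P_\kappa$ is taken in $N$ variables.
\end{prop}

\subsection{Type $BC$ polynomials}

The Laurent polynomial $K_\la$ is invariant under permutations and inversions of the variables, and is symmetric in $a,b,c,d$. It equals the orbit sum $m_\la$ plus terms lower in the dominance order. Its coefficients are rational in the six parameters. By Okounkov's binomial formula \cite[Section 7]{Ok} and the symmetry in $a,b,c,d$, their denominators are products of $q$, $t$ and factors $1-q^mt^n$, $1-pq^mt^n$ with $m,n\ge0$. Thus $K_\la$ is defined and continuous on the set of regular $\ba$. We write $H_\la(x)=K_\la(x;0,0,0,0)$.

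\begin{prop}[evaluation and norm; \cite{vD}, \cite{Sah}, {\cite[Section 5]{R}}]\label{prop:eval}
We have
\begin{equation}\label{eq:eval}
K_\la(a\tau;\ba)=(a\tau)^{-\la}\Delta(\la)\Theta(\la),\qquad
\Theta(\la)=\prod_{j=1}^N\frac{(abt^{j-1},act^{j-1},adt^{j-1};q)_{\la_j}}
{\prod_{i=1}^j(pq^{\la_{i-1}+\la_j-1}t^{i+j-2};q)_{\la_i-\la_{i-1}}}.
\end{equation}
The polynomials $H_\rho$, $\rho\in\Y_k$, are orthogonal for the bilinear form on the unit torus with weight $\prod_i(x_i^{\pm2};q)_\infty\prod_{i<j}(x_i^{\pm1}x_j^{\pm1};q)_\infty/(tx_i^{\pm1}x_j^{\pm1};q)_\infty$, the product being over all choices of signs. With $z_{ij}=q^{\rho_j-\rho_i}t^{j-i}$,
\begin{equation}\label{eq:norm}
\langle H_\rho,H_\rho\rangle=2^kk!\prod_{j=1}^k\frac1{(q^{\rho_j+1}t^{j-1};q)_\infty}
\prod_{i<j}\frac{(z_{ij},qz_{ij};q)_\infty}{(tz_{ij},qz_{ij}/t;q)_\infty}.
\end{equation}
\end{prop}

These identities pass from real to complex parameters by analytic continuation.

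For $\mu\prec\la$ put $u_j=q^{\la_j}t^{j-1}$, $v_j=q^{\mu_j}t^{j-1}$, $n_j=\la_j-\mu_j$, $[z]_{\la/\mu}=\prod_{j\in S}(zv_j;q)_{n_j}$, and
\[
\omega_{\la/\mu}(p)=\prod_{j\in S}\frac1{(pu_jv_j/q,\ pv_j^2/t;q)_{n_j}}
\prod_{\substack{i,j\in S\\ i<j}}\frac{(pv_iv_j/q,\ pu_iv_j/t;q)_{n_j}}{(pv_iv_j/t,\ pu_iv_j/q;q)_{n_j}} .
\]

\begin{prop}[quasi-branching and connection rules; {\cite[Section 5]{R}}]
For regular $\ba$, $\la\in\Y_N$ and $x'=(x_2,\dots,x_N)$,
\begin{align}
K_\la(a,x';\ba)&=\sum_{\mu\prec\la,\ \mu_1=0}a^{-|\la/\mu|}\psi_{\la/\mu}\,[ab,ac,ad,p/t]_{\la/\mu}\,\omega_{\la/\mu}(p)\,K_{\mu^{>1}}(x';at,b,c,d),\label{eq:quasi}\\
K_\la(x;at,b,c,d)&=\sum_{\mu\prec\la}a^{|\la/\mu|}\psi_{\la/\mu}\,[bc,bd,cd,t]_{\la/\mu}\,\omega_{\la/\mu}(tp)\,K_\mu(x;\ba).\label{eq:conn}
\end{align}
In \eqref{eq:quasi} we assume $a\neq0$, and the factor $(p/t;q)_{\la_1}$ is cancelled from numerator and denominator.
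\end{prop}

\begin{rem}
Rains uses a different notation, so we indicate how the row form above is obtained. For the normalized polynomials, the coefficient in \eqref{eq:quasi} is the normalized weight of $\mu$ in Okounkov's $q$-integral \cite[Theorem 3.1]{Ok}, taken at $x=q^\la$ and $s^2=p/q$. This weight equals its value $\psi_{\la/\mu}\tau^{\la-\mu}\Delta(\mu^{>1})/\Delta(\la)$ at $p=0$, times
\[
\prod_{2\le i\le j}\Bigl(1-\frac{pv_iv_j}{qt}\Bigr)\prod_{i\ge1,\ j\ge2}\frac{(pu_iv_j/t;q)_\infty}{(pu_iv_j/q;q)_\infty}
\prod_{i<j}\frac{(ptu_iu_j/q;q)_\infty}{(pu_iu_j/t;q)_\infty}.
\]
Undoing the normalization by \eqref{eq:eval} gives \eqref{eq:quasi}. Next, once $at^{N-1}$ is fixed, the coefficients of the binomial formula are symmetric in $t^N$, $t^{N-1}ab$, $t^{N-1}ac$, $t^{N-1}ad$. Identity \eqref{eq:quasi} divides the first of these numbers by $t$. Exchanging it with the last gives the rule for $d\to d/t$, which is \eqref{eq:conn} after renaming the parameters.
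\end{rem}

If $z$ stays in a compact subset of $\C\setminus\ZZ$ (for example, $z=q$ or $z=t$), then
\begin{equation}\label{eq:poch}
(zq^mt^n;q)_l=\exp O(|q|^m|t|^n)\qquad\text{uniformly in } m,n\ge0,\ 0\le l\le\infty .
\end{equation}
The resulting upper bound on the modulus holds for all bounded $z$.

\begin{lem}\label{lem:elem}
\begin{enumerate}
\item Uniformly for $\ba$ in a compact set of regular quadruples, the coefficients in \eqref{eq:quasi} and \eqref{eq:conn} have modulus at most $|a|^{-|\la/\mu|}M^{|S|}$ and $|a|^{|\la/\mu|}M^{|S|}$ respectively, for a constant $M\ge1$.
\item For $r\ge1$ and $n'\ge n\ge0$, $g_r(n)=\exp O(|t|^r)$ and $g_r(n')/g_r(n)=\exp O(|q|^n|t|^r)$.
\item For admissible $\ba$, the $j$th factor of $\Theta(\la)$ is $\exp O(|t|^j)$. Hence $\Theta$ is defined on $\Y_\infty$ too, and $\Theta^{\pm1}$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Everything follows from \eqref{eq:poch}. The $(i,j)$ factor of $\psi_{\la/\mu}$ is $\exp O(|t|^{j-i})$, so each $j\in S$ contributes a bounded factor. Since $\la_j\ge1$ for $j\in S$, every uncancelled symbol in the denominators of $\omega_{\la/\mu}(p)$ and $\omega_{\la/\mu}(tp)$ has the form $(pq^mt^n;q)_l$ with $m,n\ge0$ and $n\ge i+j-3$. So these products are bounded, as are the $[z]_{\la/\mu}$. The nonempty symbols in the denominator of $\Theta$ have the same form.
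\end{proof}

\section{Asymptotics of Koornwinder polynomials}

From now on $\ba$ is admissible, unless it is said to be only regular.

\subsection{Statements of results}

\begin{df}
A sequence $\la(N)\in\Y_N$ \emph{stabilizes} to $y\in\Y_\infty$ if $\la(N)_j\to y_j$ for every $j$.
\end{df}

An \emph{array} $E$ is a collection of numbers $E(\la,\mu)$, $\mu\subset\la\in\Y_N$, given for all finite $N\ge N_0$. Arrays are multiplied as triangular matrices, for each $N$ separately. We call $E$ \emph{local} if
\[
E(\la,\mu)=E(\la^{\le N-1},\mu^{\le N-1})\qquad\text{whenever } N>N_0 \text{ and } \la_N=\mu_N .
\]
A local array extends to pairs $\mu\subset\la$ in $\Y_\infty$, by truncating beyond $S(\la,\mu)$. The shifted array $E^{[i]}$ has entries $E(\la^{>i},\mu^{>i})$ if $\la_i=0$, and $0$ otherwise.

Let $T_\ba$ be the array of coefficients in \eqref{eq:conn}, with $N_0=0$. Let $Q(z)$ be the array of coefficients in \eqref{eq:quasi} for $\ba=(z,0,0,0)$, with $N_0=1$. Its nonzero entries are $z^{-|\la/\mu|}\psi_{\la/\mu}$. Define
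\begin{gather*}
V_\ba=\lim_{n\to\infty}T_{(at^n,b,c,d)}\cdots T_{(at,b,c,d)}T_{(a,b,c,d)},\qquad
U_\ba=\bigl(V_{(d,0,0,0)}V_{(c,d,0,0)}V_{(b,c,d,0)}V_\ba\bigr)^{-1},\\
G(z)=V_{(z,0,0,0)},\qquad B(z)=G(z)\,Q(z)\,\bigl(G(tz)^{-1}\bigr)^{[1]},\\
E_{k,x}=U_\ba\,B(x_1)B(x_2)^{[1]}\cdots B(x_k)^{[k-1]}\,G(at^k)^{[k]} .
\end{gather*}
The last array has $N_0=k$. For $k\ge0$ and $\mu\subset\la\in\Y_N$, $N\le\infty$, put
\[
D_k(\la,\mu)=\prod_{i\le k,\ j>i}\frac1{g_{j-i}(\la_j-\la_i)}\prod_{k<i<j}\frac{g_{j-i}(\mu_j-\mu_i)}{g_{j-i}(\la_j-\la_i)} .
\]
For finite $N$ this is $\Delta(\mu^{>k})/\Delta(\la)$. Only pairs meeting $\{1,\dots,k\}\cup S$ contribute, so by Lemma \ref{lem:elem}(2)
\begin{equation}\label{eq:D}
|D_k(\la,\mu)|\le M^{k+|S|},\qquad\text{with $M\ge 1$ depending only on $q,t$.}
\end{equation}

\begin{prop}\label{prop:series}
The array $E_{k,x}$ is well defined and local. For finite $N\ge k$ and $\la\in\Y_N$,
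\begin{equation}\label{eq:series}
\Phi_k^\la(x)=\frac1{\Theta(\la)}\sum_{\mu\subset\la,\ \mu_k=0}E_{k,x}(\la,\mu)\,D_k(\la,\mu)\,(a\tau)^{\la-\mu}.
\end{equation}
For $\la\in\Y_\infty$ the series converges to a holomorphic function on $(\C^*)^k$, which we denote by $\Phi^\la_k$. On each compact set, $|\Phi^\la_k|\le C^{1+\la_J}$ for some constants $C,J$.
\end{prop}

\begin{thm}\label{thm:main}
Let $0<|q|,|t|<1$ and let $\ba\in\C^4$ be admissible. For a sequence $\la(N)\in\Y_N$, the following are equivalent.
\begin{enumerate}
\item $\la(N)$ stabilizes to some $y\in\Y_\infty$.
\item For every $k$, $\Phi_k^{\la(N)}$ converges uniformly on compact subsets of $(\C^*)^k$.
\item For every $k$, $\Phi_k^{\la(N)}$ converges uniformly on the torus $|x_i|=|at^{i-1}|$, $1\le i\le k$.
\end{enumerate}
The limits are then the functions $\Phi^y_k$, and together they determine $y$. Moreover, for every compact $\KK\subset(\C^*)^k$ there are $C,J$ such that
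\begin{equation}\label{eq:rate}
\max_\KK|\Phi_k^\la-\Phi_k^y|\le C^{1+y_J}|t|^m
\qquad\text{whenever }\la\in\Y_N,\ \ J\le m\le N,\ \ \la^{\le m}=y^{\le m}.
\end{equation}
\end{thm}

Call a complex Borel measure $\pi$ on $\Y_\infty$ \emph{light} if $\int r^{y_j}|\pi|(dy)<\infty$ for all $r\ge1$ and all $j$.

\begin{thm}\label{thm:indep}
If $\pi$ is light and $\int\Phi^y_k\,\pi(dy)=0$ for every $k$, then $\pi=0$.
\end{thm}

\begin{rem}
The order $|t|^m$ in \eqref{eq:rate} is optimal for every admissible $\ba$. Take $y=(0,0,\dots)$, $\la=(0,\dots,0,1)$ and $m=N-1$. Then $\Phi_1^\la(x)-\Phi_1^y(x)=(x+x^{-1}-a-a^{-1})/K_\la(a\tau;\ba)$, and $|K_\la(a\tau;\ba)|\asymp|t|^{-m}$ by \eqref{eq:eval}.
\end{rem}

\begin{rem}
Convergence for $k=1$ alone does not imply stabilization in general. Take $b=c=d=0$ and $\la=(1^N)$. The coefficient of $x_1$ in $K_{(1^N)}$ is $K_{(1^{N-1})}$. For one-column partitions \eqref{eq:conn} has two terms, and inverting it gives
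\[
K_{(1^n)}(x;a,0,0,0)=\sum_{r=0}^n(-a)^r(t;t)_r\,K_{(0^r,1^{n-r})}(x;at,0,0,0).
\]
Evaluating at $x=at\tau$ by \eqref{eq:eval}, we find
\[
\Phi_1^{(1,1,\dots)}(x)=1+a\,(x+x^{-1}-a-a^{-1})\sum_{r\ge0}(-a^2)^rt^{r(r+1)/2}.
\]
For $t=1/4$ the sum changes sign between $a^2=0$ and $a^2=8$. At a zero, $\Phi_1^{(1,1,\dots)}=\Phi_1^{(0,0,\dots)}$.
\end{rem}

\subsection{Estimates for triangular arrays}

For $\eps>0$ put
\[
\|E\|_\eps=\sup_{\la,\,w}\ \sum_{\mu\subset\la}|E(\la,\mu)|\,w^{\la-\mu},
\]
where $\la$ has any finite length $N\ge N_0$, and $w$ runs over nonnegative sequences with $\sum w_j\le\eps$. This norm is submultiplicative, is nondecreasing in $\eps$, and does not increase under shifts. For a local array it also bounds the sums with $\la\in\Y_\infty$.

Shifts of local arrays are local. So are products, because $\mu\subset\nu\subset\la$ and $\mu_N=\la_N$ force $\nu_N=\la_N$. Thus, for fixed $N_0$ and $\eps$, the local arrays of finite norm form a Banach algebra.

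\begin{lem}\label{lem:norm}
Let $\ba$ range over a compact set of regular quadruples, and $x$ over a compact subset of $(\C^*)^k$. For all small $\eps$, the arrays $V_\ba^{\pm1}$, $U_\ba^{\pm1}$, $E_{k,x}$ are local with uniformly bounded norms, and $\|V_\ba^{\pm1}-1\|_\eps\le C|a|\eps$. Moreover,
\begin{gather}
K_\la(x;\ba)=\sum_\mu U_\ba(\la,\mu)H_\mu(x),\qquad
H_\la(x)=\sum_\mu G(z)(\la,\mu)K_\mu(x;z,0,0,0),\label{eq:UG}\\
H_\la(z,x')=\sum_{\mu:\ \mu_1=0}B(z)(\la,\mu)H_{\mu^{>1}}(x').\label{eq:B}
\end{gather}
\end{lem}

\begin{proof}
The entries of $T_\ba$ and $Q(z)$ involve only rows with index at most $\max(S\cup\{1\})$, so both arrays are local. The diagonal of $T_\ba$ is $1$, and $|T_\ba(\la,\mu)|\le(M|a|)^{|\la/\mu|}$ by Lemma \ref{lem:elem}(1). If $M|a|\eps\le1/2$, then
\[
\|T_\ba-1\|_\eps\le\sup_w\prod_j(1-M|a|w_j)^{-1}-1\le2M|a|\eps .
\]
In the same way $\|Q(z)\|_\eps\le2$ if $M\eps\le|z|/2$.

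The quadruples $(at^n,b,c,d)$ stay in a compact set of regular quadruples, so one $M$ serves for all $n$. Hence the product defining $V_\ba$ converges in the Banach algebra, and $\|V_\ba-1\|_\eps\le C|a|\eps$. For small $\eps$ the Neumann series gives the same for $V_\ba^{-1}$. The other arrays are finite products of shifts of those already treated.

Iterating \eqref{eq:conn} and using continuity in $\ba$, we get $K_\la(x;0,b,c,d)=\sum_\mu V_\ba(\la,\mu)K_\mu(x;\ba)$. With the symmetry in the parameters, this gives \eqref{eq:UG}. For \eqref{eq:B}, pass to the parameters $(z,0,0,0)$, apply \eqref{eq:quasi}, and return from $(tz,0,0,0)$ to $(0,0,0,0)$ in $N-1$ variables.
\end{proof}

In estimates, $\la_J$ means $\la_N$ when $N<J$.

\begin{lem}\label{lem:sum}
Let $\|E\|_\eps\le A$ with $E$ local, and let $W>0$. There are $C,J$, depending only on $A,\eps,W,t$, such that for all $\la$ of finite or infinite length and every set $I$ of at most two indices,
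\[
\sum_{\mu\subset\la:\ I\subset S(\la,\mu)}|E(\la,\mu)|\,\bigl|(W\tau)^{\la-\mu}\bigr|\le C^{1+\la_J}\prod_{j\in I}|t|^j .
\]
\end{lem}

\begin{proof}
Choose $J$ with $\sum_{j>J}W|t|^{j-1}\le\eps/4$. Put $w_j=\eps/(4J)$ for $j\le J$. For $j>J$ put $w_j=\eps/4$ if $j\in I$, and $w_j=W|t|^{j-1}$ otherwise. Then $\sum w_j\le\eps$. In each term of the sum,
\[
\bigl|(W\tau)^{\la-\mu}\bigr|\le w^{\la-\mu}\,\max(1,4JW/\eps)^{J\la_J}\prod_{j\in I,\ j>J}\frac{4W|t|^{j-1}}\eps ,
\]
because the last fractions are at most $1$ and $\la_j-\mu_j\ge1$ for $j\in I$. The factors $|t|^j$ with $j\le J$ are absorbed in $C$.
\end{proof}

Let $\mathcal O_k$ be the space of holomorphic functions on $(\C^*)^k$ that are invariant under permutations and inversions, with locally uniform convergence.

\begin{lem}\label{lem:coef}
Fix $k$, and let $\ba$ range over a compact set of regular quadruples. On each compact set, $|K_\rho(x;\ba)|\le C^{1+|\rho|}$ for $\rho\in\Y_k$. Every $f\in\mathcal O_k$ has an expansion $f=\sum_\rho\gamma_\rho(f;\ba)K_\rho(\cdot\,;\ba)$, where $\gamma_\rho$ is linear in $f$, is jointly continuous in $(f,\ba)$, and is the usual coefficient when $f$ is a Laurent polynomial. For every $\delta>0$ there are $C$ and a compact set $\KK$ with
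\[
|\gamma_\rho(f;\ba)|\le C\delta^{|\rho|}\max_\KK|f| .
\]
\end{lem}

\begin{proof}
On $\Y_k$, an array of bounded norm has entries $|E(\la,\mu)|\le C^{1+|\la|}$. By \eqref{eq:UG} and \eqref{eq:B}, $K_\rho(x;\ba)=E_{k,x}(\rho,(0^k))$, which gives the first claim.

The norms \eqref{eq:norm} are bounded away from zero by \eqref{eq:poch}. By orthogonality, the coefficient of $H_\rho$ in $m_\nu$ is therefore at most $C^{1+|\rho|}$ in modulus. It vanishes unless $|\rho|\le|\nu|$. Multiplying by $U_\ba^{-1}$, we get $|\gamma_\rho(m_\nu;\ba)|\le C^{1+|\nu|}$, again with $\gamma_\rho(m_\nu;\ba)=0$ unless $|\rho|\le|\nu|$.

Now write $f=\sum f_\nu m_\nu$ and set $\gamma_\rho(f;\ba)=\sum f_\nu\gamma_\rho(m_\nu;\ba)$. The remaining claims follow from Cauchy's estimate $|f_\nu|\le r^{-|\nu|}\max_{|x_i|=r}|f|$ with $r$ large.
\end{proof}

\subsection{Proofs of results: convergence}

\begin{proof}[Proof of Proposition \ref{prop:series}]
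Apply the first identity of \eqref{eq:UG}, then \eqref{eq:B} $k$ times, and then the second identity of \eqref{eq:UG} with $z=at^k$. This gives
\[
K_\la(x,at^k,\dots,at^{N-1};\ba)=\sum_{\mu:\ \mu_k=0}E_{k,x}(\la,\mu)\,K_{\mu^{>k}}(at^k\tau;at^k,0,0,0).
\]
By \eqref{eq:eval} the last factor is $(a\tau)^{-\mu}\Delta(\mu^{>k})$. Dividing by $K_\la(a\tau;\ba)$ gives \eqref{eq:series}.

Absolute convergence for $N=\infty$ and the bound $C^{1+\la_J}$ follow from \eqref{eq:D} and Lemma \ref{lem:sum}, with $W=M|a|$ and $I=\varnothing$. The sum is holomorphic because, by \eqref{eq:trunc} below, it is a locally uniform limit of Laurent polynomials.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rate} and of $(1)\Rightarrow(2)$ in Theorem \ref{thm:main}]
It suffices to show that for $k\le m\le N\le\infty$, with $m$ finite, and $\la\in\Y_N$,
\begin{equation}\label{eq:trunc}
\max_\KK\bigl|\Phi^\la_k-\Phi_k^{\la^{\le m}}\bigr|\le C^{1+\la_J}|t|^m .
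\end{equation}
By Lemma \ref{lem:elem}(3), $\Theta(\la)/\Theta(\la^{\le m})=\exp O(|t|^m)$. By Lemma \ref{lem:sum} with $I=\{j\}$, $j>m$, the terms of \eqref{eq:series} with $S\not\subset\{1,\dots,m\}$ contribute at most $C^{1+\la_J}|t|^m$.

The other terms correspond bijectively to the terms of the series for $\la^{\le m}$. By locality they have the same entries of $E_{k,x}$, and they have the same factors $(a\tau)^{\la-\mu}$. The ratio $D_k(\la,\mu)/D_k(\la^{\le m},\mu^{\le m})$ equals
\[
\prod_{j>m}\Biggl(\prod_{i\le k}\frac1{g_{j-i}(\la_j-\la_i)}\prod_{i\in S,\ i>k}\frac{g_{j-i}(\la_j-\mu_i)}{g_{j-i}(\la_j-\la_i)}\Biggr)=e^\zeta,
\qquad
|\zeta|\le C|t|^{m}+C\sum_{i\in S}|t|^{m-i}|q|^{\la_m-\la_i},
\]
by Lemma \ref{lem:elem}(2). In particular $\zeta$ is bounded, so $|e^\zeta-1|\le C|\zeta|$. The term $C|t|^m$ is handled by Lemma \ref{lem:sum} with $I=\varnothing$. It remains to sum the contributions of the indices $i\le m$.

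Suppose that $i=1$ or $\la_{i-1}<\la_i$. Lemma \ref{lem:sum} with $I=\{i\}$ bounds the contribution of $i$ by $C^{1+\la_J}|t|^m|q|^{\la_m-\la_i}$. The values $\la_i$ for such $i$ are distinct, so the powers of $|q|$ have bounded sum.

Suppose that $i\ge2$ and $\la_{i-1}=\la_i$. Then $i\in S$ forces $i-1\in S$. Lemma \ref{lem:sum} with $I=\{i-1,i\}$ bounds the contribution by $C^{1+\la_J}|t|^{m+i-1}$, which is summable over $i$. This proves \eqref{eq:trunc}.
\end{proof}

\subsection{Proofs of results: the converse}

We first show that convergence keeps each part bounded. For $J\le N\le\infty$ and $\la\in\Y_N$ put
\[
\alpha=at^{J-1},\qquad h_\la(z)=\Phi^\la_J(a,at,\dots,at^{J-2},z).
\]
Then $h_\la(\alpha)=1$ and $h_\la(z)=h_\la(1/z)$.

\begin{lem}\label{lem:h}
For every sufficiently large $J$ there is $C$ such that
\begin{enumerate}
\item $|h_\la(z)|\le C|t|^{\la_J/2}$ for $|z|=1$ and all $\la\in\Y_N$, $J\le N\le\infty$;
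\item $|h_\la(z)|\le C$ for $|z|=|\alpha|$ and all $\la\in\Y_J$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:trunc} we may assume that $N$ is finite. Normalize the polynomials on both sides of \eqref{eq:quasi} by \eqref{eq:eval}, and call the resulting coefficients $L(\la,\mu)$. By Lemma \ref{lem:elem} and \eqref{eq:D}, $|L(\la,\mu)|\le C^{1+|S|}|\tau^{\la-\mu}|$. Since $\mu_1=0$ in every term,
\[
\sum_\mu|L(\la,\mu)|\prod_{j\ge2}|t|^{-(\la_j-\mu_j)/2}
\le C^2\prod_{j\ge2}\Bigl(1+C\sum_{n\ge1}|t|^{(j-3/2)n}\Bigr)<\infty,
\]
uniformly in $\la$. Use this rule $J-1$ times, for the admissible quadruples $(at^i,b,c,d)$, to remove the variables $a,\dots,at^{J-2}$. Writing $\ba'=(\alpha,b,c,d)$, we get
\begin{equation}\label{eq:mix}
h_\la(z)=\sum_{\nu\subset\la^{>J-1}}L'(\la,\nu)\,\Phi_1^\nu(z;\ba'),
\qquad \sum_\nu|L'(\la,\nu)|\,|t|^{-(\la_J-\nu_1)/2}\le C,
\end{equation}
where $\Phi_1^\nu(z;\ba')$ is \eqref{eq:Phi} for the parameters $\ba'$, and $C$ depends on $J$.

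As $J$ varies, $\ba'$ stays in a compact set of regular quadruples. By Lemma \ref{lem:norm} there is $\eps$, \emph{independent of $J$}, such that the array $E_{1,z}$ built from $\ba'$ has bounded norm for $|z|=1$, and $U_{\ba'}G(z)$ has bounded norm for $|z|\le1$. Take $M$ from \eqref{eq:D} and put $w_j=M|\alpha||t|^{j-3/2}$. Let $J$ be so large that $|\alpha|<1$ and $\sum w_j\le\eps$.

Every term of the series \eqref{eq:series} for $\Phi_1^\nu$ has $\mu_1=0$, and so $|\nu/\mu|\ge\nu_1$. Hence for $|z|=1$,
\[
|\Phi_1^\nu(z;\ba')|\le C\sum_\mu|E_{1,z}(\nu,\mu)|\,w^{\nu-\mu}|t|^{|\nu/\mu|/2}\le C|t|^{\nu_1/2}.
\]
With \eqref{eq:mix}, this proves (1).

If $N=J$, then $\nu=(n)$ has one part. Since $K_{(l)}(z;z,0,0,0)=z^{-l}$, \eqref{eq:UG} gives
\[
z^nK_{(n)}(z;\ba')=\sum_{l\le n}\bigl(U_{\ba'}G(z)\bigr)(n,l)\,z^{n-l}.
\]
This is bounded for $|z|=|\alpha|\le\eps$. By \eqref{eq:eval}, $\Phi_1^{(n)}(z;\ba')$ is bounded on that circle, and (2) follows from \eqref{eq:mix}.
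\end{proof}

\begin{cor}\label{cor:tight}
Let $J$ be sufficiently large.
\begin{enumerate}
\item If $h_{\la(N)}$ converges uniformly on the circle $|z|=|\alpha|$, then the sequence $\la(N)_J$ is bounded.
\item For all $y\in\Y_\infty$ and $n\ge1$, $\ |t|^{-ny_J/2}\le C^n\max_{|z|=|\alpha|^{n+1}}|h_y(z)|$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By symmetry and the maximum principle, the convergence is uniform on $|\alpha|\le|z|\le|\alpha|^{-1}$. The limit $h$ is continuous there, holomorphic inside, and $h(\alpha)=1$. If $\la(N)_J$ were unbounded, Lemma \ref{lem:h}(1) would make $h$ vanish on the unit circle, and hence identically.

(2) Apply Hadamard's three circles theorem with radii $1$, $|\alpha|$, $|\alpha|^{n+1}$, using $h_y(\alpha)=1$ and Lemma \ref{lem:h}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
For a local array $E$ of finite norm, put
\[
\widetilde E(\la,\mu)=E(\la,\mu)\,D_0(\la,\mu)\,(a\tau)^{\la-\mu}.
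\]
The map $E\mapsto\widetilde E$ respects products, and $\sum_\mu|\widetilde E(\la,\mu)|\le C^{1+\la_J}$ by Lemma \ref{lem:sum}. So $\widetilde E$ is a kernel on $\Y_\infty$, and $\pi\mapsto\pi\widetilde E$ preserves light measures.

\medskip
\emph{Step 1: a formula for moments.} Let $F_k=U_\ba G(at^k)$. For finite $N$, \eqref{eq:UG} gives
\[
K_\la(x,at^k,\dots,at^{N-1};\ba)=\sum_\mu F_k(\la,\mu)\,K_\mu(x,at^k,\dots,at^{N-1};at^k,0,0,0).
\]
Apply \eqref{eq:quasi} $N-k$ times to the last polynomial. When $b=c=d=0$, its coefficients are those of \eqref{eq:Abranch} with $x_1=1/a$. Hence the coefficient of $K_\rho(x;at^N,0,0,0)$ in that polynomial equals the coefficient of $P_\rho(\xi_1,\dots,\xi_k)$ in $P_\mu(\xi_1,\dots,\xi_k,a^{-1}t^{-k},\dots,a^{-1}t^{1-N})$.

Fix $\kappa\in\Y_k$, take $\xi_i=a^{-1}q^{\kappa_{k+1-i}}t^{1-i}$, and define
\[
\ell_N(f)=\sum_{\rho\in\Y_k}\gamma_\rho(f;at^N,0,0,0)\,P_\rho(\xi),\qquad k\le N\le\infty,\quad t^\infty:=0 .
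\]
Then \eqref{eq:Adual} and \eqref{eq:eval} give, for finite $N$,
\begin{equation}\label{eq:moment}
P_\kappa(\tau)\,\ell_N(\Phi_k^\la)=\frac1{\Theta(\la)}\sum_{\mu\subset\la}\widetilde F_k(\la,\mu)\,P_\kappa(q^\mu\tau).
\end{equation}

We claim that this holds for $N=\infty$ too, with $P_\kappa$ the Macdonald symmetric function. Take $\la=y^{\le N}$ and let $N\to\infty$. We have $|P_\rho(\xi)|\le C^{1+|\rho|}$ by \eqref{eq:Abranch}. So by Lemma \ref{lem:coef}, $\ell_\infty$ is continuous on $\mathcal O_k$ and $\ell_N(\Phi_k^\la)\to\ell_\infty(\Phi_k^y)$. On the right, $P_\kappa(q^\mu\tau)$ is uniformly bounded, being a polynomial in bounded power sums. Dominated convergence applies by \eqref{eq:D} and Lemma \ref{lem:sum}.

\medskip
\emph{Step 2: letting $k$ grow.} Let $\pi$ be as in the theorem and put $\pi'=\Theta^{-1}\pi$. Integrate \eqref{eq:moment} against $\pi$. The bound in Proposition \ref{prop:series} allows us to exchange $\ell_\infty$ and the integral. We find that $\pi'\widetilde F_k$ annihilates the function $\mu\mapsto P_\kappa(q^\mu\tau)$ whenever $\kappa$ has at most $k$ nonzero parts.

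By Lemma \ref{lem:norm}, $\|F_k-U_\ba\|_\eps=O(|t|^k)$ for a fixed $\eps$, uniformly in $k$. Lemma \ref{lem:sum}, applied to $t^{-k}(F_k-U_\ba)$, shows that $\pi'\widetilde F_k\to\sigma:=\pi'\widetilde U_\ba$ in total variation. The $P_\kappa$ span the algebra of symmetric functions. Therefore $\sigma$ annihilates the uniformly closed algebra $\mathcal A$ generated by $1$ and the functions $\mu\mapsto\sum_j(q^{\mu_j}t^{j-1})^n$, $n\ge1$.

\medskip
\emph{Step 3: $\mathcal A$ contains the indicators of all cylinders.} Suppose that $\mathcal A$ contains the indicator $\chi$ of the set
\[
\{\mu:\ \mu_1=\eta_1,\ \dots,\ \mu_{r-1}=\eta_{r-1},\ \mu_r\ge s\}.
\]
This is true for $r=1$, $s=0$. Then $\mathcal A$ contains $\chi\cdot\sum_{j\ge r}(q^{\mu_j-s}t^{j-r})^n$. As $n\to\infty$, this tends uniformly to the indicator of the subset where $\mu_r=s$. Subtracting, we get the indicator of the subset where $\mu_r\ge s+1$. The claim follows by induction on $r$ and $s$.

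Thus $\sigma=0$. Applying the kernel built from $U_\ba^{-1}$ gives $\pi'=0$, and so $\pi=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Theorem \ref{thm:indep} for $\pi=\delta_y-\delta_{y'}$ shows that the functions $\Phi^y_k$, $k\ge1$, determine $y$. The implication $(2)\Rightarrow(3)$ is trivial.

Assume (3). By Corollary \ref{cor:tight}(1), $\la(N)_J$ is bounded for each large $J$, and hence for each $J$. So every subsequence has a further subsequence stabilizing to some $y$. By \eqref{eq:rate}, $\Phi_k^y$ agrees on the torus with the limit in (3). A holomorphic function on $(\C^*)^k$ is determined by its values on a torus. So $y$ does not depend on the subsequence, which proves (1).
\end{proof}

\section{Boundary of the Koornwinder branching graph}\label{sec:graph}

\subsection{The graph and its Martin boundary}

For $\rho\in\Y_k$, $\Phi^\rho_k$ is the normalized Koornwinder polynomial. Define the links $\Lambda^N_k$ and the coefficients $\sM^y_k$ by
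\[
\Phi^\la_k=\sum_{\rho\in\Y_k}\Lambda^N_k(\la,\rho)\,\Phi_k^\rho\quad(\la\in\Y_N),
\qquad
\Phi^y_k=\sum_{\rho\in\Y_k}\sM^y_k(\rho)\,\Phi_k^\rho\quad(y\in\Y_\infty),
\]
the second expansion being that of Lemma \ref{lem:coef}. By that lemma, $\sM^y_k(\rho)=O(\delta^{|\rho|})$ for every $\delta>0$.

Setting $x=a\tau$ shows that $\Lambda^N_k(\la,\cdot)$ and $\sM_k^y$ have total sum $1$. Setting $x_{k+1}=at^k$ gives the coherency relations $\Lambda^N_{k+1}\Lambda_k^{k+1}=\Lambda^N_k$ and $\sM^y_{k+1}\Lambda^{k+1}_k=\sM_k^y$. For the parameters \eqref{eq:BCD}, these are the links of the $BC$ type $q$-Gelfand--Tsetlin graph of \cite{CG}.

\begin{thm}\label{thm:martin}
Let $\ba$ be admissible. The rows $\Lambda^N_k(\la(N),\cdot)$ converge in $\ell^1(\Y_k)$ for every $k$ if and only if $\la(N)$ stabilizes to some $y$. The limits are then $\sM_k^y$, and the systems $\sM^y=\{\sM_k^y\}_{k\ge1}$ are pairwise distinct.
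\end{thm}

\begin{proof}
If $\la(N)$ stabilizes to $y$, then Theorem \ref{thm:main} and Lemma \ref{lem:coef} give convergence in $\ell^1$ to $\sM_k^y$. The system $\sM^y$ determines the functions $\Phi^y_k$, and hence $y$.

Conversely, suppose that the rows converge. Since $h_{\la(N)}=\sum_\rho\Lambda_J^N(\la(N),\rho)h_\rho$, Lemma \ref{lem:h}(2) shows that $h_{\la(N)}$ converges uniformly on $|z|=|\alpha|$ for large $J$. By Corollary \ref{cor:tight}(1), each part of $\la(N)$ is bounded. All subsequential limits $y$ have the same system $\sM^y$, so they coincide.
\end{proof}

\subsection{Characterization of the minimal boundary}

Suppose that the links are nonnegative. Then Theorem \ref{thm:martin} describes the Martin boundary in the usual sense, because pointwise convergence of probability measures on $\Y_k$ to a probability measure implies convergence in $\ell^1$.

We use two general facts; see \cite[Theorem 9.2]{Ol1} and \cite[Section 6]{OO1}. First, every coherent system of probability measures is a unique mixture of extreme ones. Second, if $\{\sM_k\}$ is extreme, then $\Lambda^N_k(\la(N),\cdot)\to\sM_k$ for all $k$ along almost every path $\{\la(N)\}$ of the associated Markov chain.

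\begin{thm}\label{thm:minimal}
Let $\ba$ be admissible, and suppose that the links are nonnegative. The extreme coherent systems of probability measures are exactly the $\sM^y$, $y\in\Y_\infty$. Under $\sM^y$, almost every path stabilizes to $y$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:martin}, each $\sM^y$ is a coherent system of probability measures, and every extreme system has this form. The map $y\mapsto\sM^y$ is injective, and it is continuous by \eqref{eq:trunc}. So it is a Borel isomorphism onto its image. Given $y$, we can therefore write $\sM^y=\int\sM^{y'}\pi(dy')$, where the probability measure $\pi$ is carried by the labels of extreme systems.

By Corollary \ref{cor:tight}(2) and Lemma \ref{lem:coef}, for every large $J$ and every $n$ there is $C$ with
\[
\int|t|^{-ny'_J/2}\,\pi(dy')\le\int\sum_\rho\sM^{y'}_J(\rho)\,C^{1+|\rho|}\,\pi(dy')=\sum_\rho\sM^y_J(\rho)\,C^{1+|\rho|}<\infty .
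\]
Thus $\pi$ is light. By Fubini's theorem, $\Phi_k^y=\int\Phi_k^{y'}\pi(dy')$ for all $k$. Theorem \ref{thm:indep} gives $\pi=\delta_y$, so $\sM^y$ is extreme. The last claim follows from the second general fact and Theorem \ref{thm:martin}.
\end{proof}

The hypothesis holds in the following four-parameter family, by the standard Christoffel--Darboux argument (compare the Jacobi case in \cite{OO2}).

\begin{prop}
Let $t=q\in(0,1)$, and let $\ba$ be admissible with $a>0$. Suppose that the Askey--Wilson polynomials $K_n=K_{(n)}$ are orthogonal for a positive measure on the unit circle, as happens for $a,b,c,d\in(-1,1)$ and for \eqref{eq:BCD}. Then the links are nonnegative.
\end{prop}

\begin{proof}
Write $X=x+x^{-1}$. For $t=q$ we have $K_\la=\det[K_{\la_j+j-1}(x_i)]/\prod_{i<j}(X_j-X_i)$. Let $x_1>0$. Then $X_1\ge2$, so all $K_n(x_1)$ are positive. Divide each column by its first entry, and subtract from each column the previous one. The new columns are sums, over consecutive disjoint intervals of $n$, of
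\[
\frac{K_{n+1}(x_i)}{K_{n+1}(x_1)}-\frac{K_n(x_i)}{K_n(x_1)}
=(X_i-X_1)\,\frac{\|K_n\|^2}{K_n(x_1)K_{n+1}(x_1)}\sum_{l\le n}\frac{K_l(x_1)K_l(x_i)}{\|K_l\|^2}.
\]
Expand by multilinearity, subtract neighbouring columns once more, and expand again. This writes $K_\la$ as a nonnegative combination of the $K_\mu(x_2,\dots,x_N)$. By iteration $K_\la(a\tau;\ba)\ge0$, and it is nonzero by admissibility. So normalization preserves the signs.
\end{proof}

\end{document}
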